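\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Endpoint Uniform Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the restricted weak type uniform Sobolev inequalities of Ren-Xi-Zhang \cite{RXZ}. The resolvent is written as a time integral of the Schr\"odinger group, and the integral is cut once. The only oscillatory estimate needed is van der Corput's lemma in one variable. First order terms are then removed by Poisson's formula for a half-plane. No restriction theorem, Bessel asymptotics or Littlewood-Paley theory is used. The proof also covers first order terms in dimension three, a case left open in \cite{RXZ}.
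\end{abstract}

\maketitle

\section{Introduction}

Let $n\geqslant3$, and let
\[
P(D)=\Delta+a\cdot\nabla+b,\qquad a\in\mathbb{C}^n,\quad b\in\mathbb{C},
\]
be the operator on $\R^n$ with symbol $P(\xi)=-|\xi|^2+ia\cdot\xi+b$. By a theorem of Kenig-Ruiz-Sogge \cite{KRS}, the inequality
\begin{equation}\label{sob}
\|u\|_{L^q(\R^n)}\leqslant C\|P(D)u\|_{L^p(\R^n)},\qquad u\in W^{2,p}(\R^n),
\end{equation}
holds uniformly in $a$ and $b$ exactly when $(1/p,1/q)$ belongs to the open segment with endpoints
\[
\alpha=\Big(\frac{n+1}{2n},\frac{n-3}{2n}\Big),\qquad
\beta=\Big(\frac{n+3}{2n},\frac{n-1}{2n}\Big).
\]
Ren-Xi-Zhang \cite{RXZ} found restricted weak type substitutes for \eqref{sob} at $\alpha$ and $\beta$. Our purpose is to prove their two theorems by more elementary means.

\begin{theorem}\label{t1}
Let $n\geqslant3$ and $(1/p,1/q)\in\{\alpha,\beta\}$. There is a constant $C=C(n)$ such that, for all $z\in\mathbb{C}$ and $u\in W^{2,p}(\R^n)$,
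\[
\|u\|_{L^{q,\infty}(\R^n)}\leqslant C\|(\Delta+z)u\|_{L^{p,1}(\R^n)}.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $n\geqslant3$ and $(1/p,1/q)\in\{\alpha,\beta\}$. There is a constant $C=C(n)$ such that, for all $a\in\mathbb{C}^n$, $b\in\mathbb{C}$ and $u\in W^{2,p}(\R^n)$,
\begin{equation}\label{main}
\|u\|_{L^{q,\infty}(\R^n)}\leqslant C\|P(D)u\|_{L^{p,1}(\R^n)}.
\end{equation}
\end{theorem}

In \cite{RXZ}, Theorem \ref{t2} is proved for $n>3$ and the case $n=3$ is left open. We have not found that case in the later literature.

Let us compare with the existing proofs. The proof of Theorem \ref{t1} in \cite{RXZ} uses Bessel asymptotics, the Hardy-Littlewood-Sobolev inequality near the origin, and Stein's oscillatory integral theorem on dyadic annuli. The most economical earlier approach to such resolvent bounds that we know is that of Guti\'errez \cite{Gutierrez}; see \cite{GSZ} for a recent use. There the Stein-Tomas theorem replaces the oscillatory integral theorem, and one has to estimate both the dyadic pieces of the kernel and their Fourier transforms. Kwon-Lee \cite{KL} decompose the multiplier instead, and for $n\geqslant4$ they improve Theorem \ref{t1} at $\beta$ to a weak type bound, which we do not reprove. To pass to Theorem \ref{t2}, the authors of \cite{RXZ} follow the localization argument of \cite{KRS}. This requires a further endpoint restriction theorem, and Lorentz space versions of the Littlewood-Paley and H\"ormander theorems.

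None of these tools appears below. We obtain Theorem \ref{t1} from Plancherel's theorem, the formula for the kernel of $e^{it\Delta}$ (for $n=3$, of the resolvent) and van der Corput's lemma. The point is that the phase $t\re z+|x|^2/4t$ has a second derivative in $t$ which does not involve $z$. Hence there is no need to rescale, to distinguish ranges of $\arg z$, or to separate small from large $|x|$. We obtain Theorem \ref{t2} by observing that, on each side of the hyperplane $\im P=0$, the multiplier $1/P$ is an average of translated resolvent multipliers. The only additional input is the boundedness of the Hilbert transform.

Several of the ideas are borrowed. Estimating the resolvent through the decay of $e^{it\Delta}$ goes back to Kato \cite{Kato}, and the midpoint of the segment $\alpha\beta$ can be reached from the endpoint Strichartz estimate \cite[Proposition 5.1]{BM}. Lemma \ref{short} is the $TT^*$ argument of Tomas \cite{Tomas} and Ginibre-Velo \cite{GV}, applied to a characteristic function. Balancing a growing bound against a decaying one is Bourgain's device \cite{Bourgain}. It is central to \cite{RXZ}, and it is applied to an $L^2$ bound and a pointwise bound in \cite{Gutierrez,BS}. Splitting frequencies into two half-spaces is familiar from estimates with linear exponential weights, as in \cite{KPV}. What we have not seen elsewhere is the use of the tail bound \eqref{kernel} to reach the endpoints, and of the average \eqref{average} to remove first order terms.

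Section 2 contains the proof of Theorem \ref{t1}, and Section 3 that of Theorem \ref{t2}. Throughout, $C$ depends only on $n$, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^n)$, and $m(D)$ is the operator with Fourier multiplier $m$. We put
\[
\|f\|_{p,1}=\int_0^\infty|\{|f|>\lambda\}|^{1/p}\,d\lambda,\qquad
\|f\|_{q,\infty}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/q},
\]
with $L^{\infty,\infty}=L^\infty$. Recall that the first expression is a norm for $1\leqslant p<\infty$.

\section{Proof of Theorem 1}

We begin with two routine reductions. Set
\[
r=\frac{2n}{n+1},\qquad s=\frac{2n}{n+3},
\]
so that $(p,q')=(r,s)$ at $\alpha$ and $(p,q')=(s,r)$ at $\beta$. Both theorems will follow from estimates of the form
\begin{equation}\label{bil}
|\langle m(D)f,g\rangle|\leqslant C\|f\|_{r,1}\|g\|_{s,1},
\qquad f\in L^2\cap L^{r,1},\quad g\in L^2\cap L^{s,1}.
\end{equation}

\begin{lemma}\label{red}
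Let $m_\varepsilon$, $\varepsilon>0$, be bounded functions which satisfy \eqref{bil} with a common constant. If $|m_\varepsilon P|\leqslant1$ and $m_\varepsilon P\to1$ a.e.\ as $\varepsilon\to0$, then \eqref{main} holds at $\alpha$ and at $\beta$ with the same constant.
\end{lemma}

\begin{proof}
With $\tilde f(x)=\overline{f(-x)}$, Plancherel's theorem gives $\langle m(D)f,g\rangle=\langle m(D)\tilde g,\tilde f\rangle$. So $r$ and $s$ can be exchanged in \eqref{bil}, and at either endpoint
\[
|\langle m_\varepsilon(D)f,g\rangle|\leqslant C\|f\|_{p,1}\|g\|_{q',1}.
\]
Let $u\in W^{2,p}$ with $P(D)u\in L^{p,1}$, and let $u_\delta$ be a standard mollification of $u$. Since $p<2$, we have $u_\delta\in W^{2,2}$. Take $f=P(D)u_\delta$. Then $\|f\|_{p,1}\leqslant\|P(D)u\|_{p,1}$, and $m_\varepsilon(D)f\to u_\delta$ in $L^2$ by dominated convergence. Take $g=\one_Fu/|u|$, where $F=\{|u|>\lambda\}$ and $\lambda>0$. Letting $\varepsilon\to0$ and then $\delta\to0$, we get
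\[
\lambda|F|\leqslant\int_F|u|\,dx\leqslant C\|P(D)u\|_{p,1}|F|^{1/q'}.
\]
This gives \eqref{main}, also when $q=\infty$.
\end{proof}

For $z\notin\R$, let $R(z)=(\Delta+z)^{-1}$, whose multiplier is $(z-|\xi|^2)^{-1}$. We shall show that
\begin{equation}\label{res}
|\langle R(z)f,g\rangle|\leqslant C\|f\|_{r,1}\|g\|_{s,1},\qquad z\in\mathbb{C}\setminus\R,
\end{equation}
for $f,g$ as in \eqref{bil}. Theorem \ref{t1} then follows for every $z\in\mathbb{C}$ from Lemma \ref{red}, with $m_\varepsilon=(z\pm i\varepsilon-|\xi|^2)^{-1}$ and the sign chosen so that $\pm\im z\geqslant0$.

In turn, it is enough to prove
\begin{equation}\label{sets}
|\langle R(z)\one_E,\one_F\rangle|\leqslant C|E|^{\frac{n+1}{2n}}|F|^{\frac{n+3}{2n}}
\end{equation}
for sets $E,F$ of finite positive measure. Indeed, a nonnegative simple function is a sum $\sum c_j\one_{E_j}$ with $c_j>0$ and nested $E_j$, and its $L^{p,1}$ norm is $\sum c_j|E_j|^{1/p}$. So \eqref{sets} gives \eqref{res} for such functions. Since $R(z)$ is bounded on $L^2$, monotone approximation extends this to all $f,g\geqslant0$. In general we split each function into four nonnegative parts. In \eqref{sets} we may assume $\im z>0$, by complex conjugation.

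We shall use the elementary bound
\begin{equation}\label{newton}
\int_E\frac{dy}{|x-y|}\leqslant\int_{|y|<\rho}\frac{dy}{|y|}+\frac{|E|}{\rho}
\leqslant C|E|^{\frac{n-1}{n}},\qquad\text{where }\rho=|E|^{1/n}.
\end{equation}

\medskip
\textbf{Case $n>3$:} The group $e^{it\Delta}$ is unitary on $L^2$, and for $t\neq0$ it acts by convolution with $(4\pi it)^{-n/2}e^{i|x|^2/4t}$. Since $\int_0^\infty e^{itw}dt=i/w$ when $\im w>0$, we have for every $T>0$
\[
iR(z)=\int_0^Te^{itz}e^{it\Delta}\,dt+\int_T^\infty e^{itz}e^{it\Delta}\,dt=:S_T+L_T.
\]

\begin{lemma}\label{short}
$|\langle S_T\one_E,\one_F\rangle|\leqslant CT^{\frac12}|E|^{\frac12}|F|^{\frac{n+2}{2n}}$.
\end{lemma}

\begin{proof}
Unitarity and the size of the kernel give
\[
|\langle e^{it\Delta}\one_F,\one_F\rangle|\leqslant\min\big(|F|,\,|t|^{-n/2}|F|^2\big).
\]
The two bounds agree at $|t|=|F|^{2/n}$, and the integral of the minimum over $\R$ is $\frac{2n}{n-2}|F|^{1+2/n}$. As $|e^{itz}|\leqslant1$ for $t\geqslant0$,
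\[
\|S_T^*\one_F\|_2^2\leqslant\int_0^T\!\!\int_0^T|\langle e^{i(t-t')\Delta}\one_F,\one_F\rangle|\,dt\,dt'
\leqslant CT|F|^{1+\frac2n}.
\]
Now use $|\langle S_T\one_E,\one_F\rangle|\leqslant|E|^{1/2}\|S_T^*\one_F\|_2$.
\end{proof}

For $L_T$ we need van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $\phi,\psi$ are smooth on $[c,d]$, $\phi$ is real and $\phi''\geqslant\mu>0$, then
\[
\Big|\int_c^de^{i\phi}\psi\,dt\Big|\leqslant C_0\,\mu^{-1/2}\Big(|\psi(d)|+\int_c^d|\psi'|\,dt\Big),
\]
with an absolute constant $C_0$. If $\psi$ is positive and decreasing, the last factor equals $\psi(c)$.

\begin{lemma}\label{long}
$|\langle L_T\one_E,\one_F\rangle|\leqslant CT^{-\frac{n-3}{2}}|E|^{\frac{n-1}{n}}|F|$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $L_T\one_E=K_T*\one_E$, where $K_T$ is the absolutely convergent integral
\begin{gather*}
K_T(x)=(4\pi i)^{-n/2}\int_T^\infty e^{i\phi(t)}\psi(t)\,dt,\\
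\phi(t)=t\re z+\frac{|x|^2}{4t},\qquad\psi(t)=t^{-n/2}e^{-t\im z}.
\end{gather*}
Let $x\neq0$. On an interval $[c,2c]$ we have $\phi''(t)=|x|^2/(2t^3)\geqslant|x|^2/(16c^3)$, while $\psi$ is positive, decreasing and at most $c^{-n/2}$. The integral over this interval is therefore at most $4C_0\,c^{-(n-3)/2}|x|^{-1}$ in modulus. Since $n>3$, we can sum over $c=T,2T,4T,\dots$ to get
\begin{equation}\label{kernel}
|K_T(x)|\leqslant CT^{-\frac{n-3}{2}}|x|^{-1}.
\end{equation}
The lemma follows from \eqref{kernel} and \eqref{newton}.
\end{proof}

Now take $T=(|E||F|)^{1/n}$. The bounds in Lemmas \ref{short} and \ref{long} both become $C|E|^{\frac{n+1}{2n}}|F|^{\frac{n+3}{2n}}$, which proves \eqref{sets}.

\medskip
\textbf{Case $n=3$:} No cut is needed. The kernel of $R(z)$ is $-e^{i\sqrt z|x|}/(4\pi|x|)$ with $\im\sqrt z>0$, so its modulus is at most $|x|^{-1}$. By \eqref{newton},
\[
|\langle R(z)\one_E,\one_F\rangle|\leqslant C|E|^{2/3}|F|,
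\]
which is \eqref{sets}. Thus \eqref{res} and Theorem \ref{t1} hold for all $n\geqslant3$. \qed

\section{Proof of Theorem 2}

We combine \eqref{res} with two classical facts.

\medskip
\paragraph{\textbf{1. M. Riesz's Theorem}}

\begin{proposition}\label{riesz}
Let $H\subset\R^n$ be a half-space, the whole space, or the empty set. Then $\|\one_H(D)f\|_{r,1}\leqslant C\|f\|_{r,1}$ for $f\in L^2\cap L^{r,1}$, with $C$ independent of $H$.
\end{proposition}

\begin{proof}
The last two cases are trivial. For a half-space, a rotation and a modulation reduce us to $H=\{\xi_n>0\}$. Then $\one_H(D)=\frac12(I+i\mathcal H)$, where $\mathcal H$ is the Hilbert transform in $x_n$. By M. Riesz's theorem it is bounded on $L^p(\R^n)$ for all $1<p<\infty$. Since $1<r<\infty$, it is bounded on $L^{r,1}$ by the Marcinkiewicz theorem \cite[Chapter V, Theorem 3.15]{SW}.
\end{proof}

\paragraph{\textbf{2. Poisson's Formula}}

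\begin{proposition}\label{poisson}
If $A,B,\eta$ are real numbers with $\eta\neq0$ and $\eta B\geqslant0$, then
\[
\frac{1}{A+iB+i\eta}=\int_\R\frac{1}{A+\tau B+i\eta}\,\frac{d\tau}{\pi(1+\tau^2)}.
\]
\end{proposition}

\begin{proof}
For $\im w\geqslant0$ we have $|\im(A+wB+i\eta)|\geqslant|\eta|$. So $h(w)=(A+wB+i\eta)^{-1}$ is holomorphic and bounded on the closed upper half-plane. By the residue theorem, the integral equals $h(i)$.
\end{proof}

Write the symbol as $P(\xi)=A(\xi)+iB(\xi)$, where
\[
A(\xi)=-|\xi|^2-(\im a)\cdot\xi+\re b,\qquad B(\xi)=(\re a)\cdot\xi+\im b.
\]
Since $B$ is affine, Proposition \ref{riesz} applies to $H_+=\{B\geqslant0\}$ and $H_-=\{B<0\}$. Define
\[
m_\varepsilon=\frac{\one_{H_+}}{P+i\varepsilon}+\frac{\one_{H_-}}{P-i\varepsilon}.
\]
On $H_\pm$ we have $|P\pm i\varepsilon|\geqslant\max(|P|,\varepsilon)$. Hence $m_\varepsilon$ is bounded, $|m_\varepsilon P|\leqslant1$, and $m_\varepsilon P\to1$ off the null set $\{P=0\}$. By Lemma \ref{red}, it remains to check \eqref{bil} for $m_\varepsilon$.

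For real $\tau$, completing the square gives
\[
A(\xi)+\tau B(\xi)=\lambda_\tau-|\xi-v_\tau|^2
\]
with $\lambda_\tau\in\R$ and $v_\tau\in\R^n$. So $(A+\tau B\pm i\varepsilon)^{-1}$ is the multiplier of the operator $e^{ix\cdot v_\tau}R(\lambda_\tau\pm i\varepsilon)e^{-ix\cdot v_\tau}$. Put $f_\pm=\one_{H_\pm}(D)f$, and apply Proposition \ref{poisson} at each $\xi\in H_\pm$ with $\eta=\pm\varepsilon$. The theorems of Plancherel and Fubini yield
\begin{equation}\label{average}
\langle m_\varepsilon(D)f,g\rangle
=\sum_\pm\int_\R\big\langle R(\lambda_\tau\pm i\varepsilon)(e^{-ix\cdot v_\tau}f_\pm),\,e^{-ix\cdot v_\tau}g\big\rangle\,\frac{d\tau}{\pi(1+\tau^2)}.
\end{equation}
Fubini's theorem applies because the integrand in $(\xi,\tau)$ is dominated by $\varepsilon^{-1}|\hat f\hat g|(1+\tau^2)^{-1}$.

The measure in \eqref{average} has total mass one, and unimodular factors do not change Lorentz norms. Therefore \eqref{res} and Proposition \ref{riesz} give
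\[
|\langle m_\varepsilon(D)f,g\rangle|
\leqslant C\big(\|f_+\|_{r,1}+\|f_-\|_{r,1}\big)\|g\|_{s,1}
\leqslant C\|f\|_{r,1}\|g\|_{s,1},
\]
uniformly in $\varepsilon$, $a$ and $b$. This is \eqref{bil}, and Theorem \ref{t2} follows. \qed

\medskip
It is now clear why dimension three is not exceptional. There $s=1$, and a Littlewood-Paley decomposition, which has to act on both $f$ and $g$, is unavailable. In \eqref{average} the only singular integral acts on $f\in L^{3/2,1}$, while $g$ is merely multiplied by a function of modulus one.

\end{document}
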